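\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal H}
\newcommand{\Sat}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\kb}{{\bar k}}
\newcommand{\oU}{\overline U}
\newcommand{\oN}{\overline N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A matrix proof of the mod $p$ Satake isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be an unramified reductive group over a $p$-adic field and let $V$ be an irreducible mod~$p$ representation of a
  hyperspecial subgroup. Herzig showed that the Satake transform identifies the Hecke algebra of~$V$ with the algebra of the
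  monoid of antidominant coweights. We give a short proof, valid for all $G$ and~$V$. We embed the integral model of~$G$
  in~$\SL_d$ and replace the arguments with buildings and filtered root groups by the computation of one minor and one matrix
  entry. The representation theory of algebraic groups in characteristic~$p$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

Let $F/\mathbb Q_p$ be a finite extension. We write $\OO$ for its valuation ring, $\varpi$ for a uniformiser, $k$ for
$\OO/\varpi$, and $\ord$ for the valuation with $\ord\varpi = 1$. Let $G$ be an unramified connected reductive $F$-group and
$K \subset G(F)$ a hyperspecial subgroup. Thus $K = G(\OO)$ for a smooth affine model, again called~$G$, with connected
reductive fibres \cite[3.8.1]{Tits}. Take a maximal split torus~$S$ whose apartment contains the point fixed by~$K$, its
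centraliser~$T$, and opposite Borel subgroups $TU$ and~$T\oU$. All of these extend to smooth closed subgroup schemes
over~$\OO$, which play the same roles in the special fibre, and the two fibres have the same root system
$\Phi \subset X^*(S)$. The roots occurring in~$U$ are called positive.

Put $X = X_*(S)$, and let $X_-$ consist of the $\lambda \in X$ with $\langle\lambda,\alpha\rangle \le 0$ for all positive
roots~$\alpha$. Likewise $T^-$ consists of the $t \in T(F)$ with $\ord\alpha(t) \le 0$ for all positive~$\alpha$. (One defines
$\ord\alpha(t)$ by means of a multiple of~$\alpha$ that extends to an $F$-character of~$T$.)

Fix an irreducible $\kb$-representation $V$ of~$G(k)$ and inflate it to~$K$. Its Hecke algebra $\HH_G(V)$ consists of the maps
$f : G(F) \to \End_\kb V$ that have compact support and obey $f(k_1gk_2) = k_1f(g)k_2$ for $k_1, k_2 \in K$. The product is
\[ (f_1 * f_2)(g) = \sum_{x \in G(F)/K} f_1(x)f_2(x^{-1}g). \]
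The space $V^{U(k)}$ is a line (Lemma~\ref{lm:line}) on which $T(\OO)$ acts, and the same recipe defines $\HH_T(V^{U(k)})$.
The functions vanishing outside~$T^-$ form a subalgebra $\HH_T^-(V^{U(k)})$.

\begin{thm}[Herzig {\cite[Thm.~1.2]{Her}}]\label{thm:main}
  The formula
  \[ (\Sat f)(t) = \sum_{u \in U(F)/U(\OO)} f(tu)\big|_{V^{U(k)}} \qquad (t \in T(F)) \]
  defines an injective homomorphism of $\kb$-algebras $\Sat : \HH_G(V) \to \HH_T(V^{U(k)})$, and its image is
  $\HH_T^-(V^{U(k)})$. In particular $\HH_G(V) \cong \kb[X_-]$.
\end{thm}

\subsection{Comparison with the original proof}

As in every version of Satake's argument, one has to produce an operator on each double coset, prove a triangularity property,
and bound the image. In~\cite{Her} these steps rest on four technical inputs, none of which is used here.

\emph{Triangularity.} In \cite[Lemma~3.6]{Her} this comes from the theorem of Bruhat--Tits \cite[4.4.4]{BT1} that compares
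Cartan and Iwasawa cells by means of the dominance order. We order the double cosets instead by a real number, the product
over~$r$ of the largest absolute value of an $r \times r$ minor. Everything we need about it is read off from one triangular
minor (Lemma~\ref{lm:height}).

\emph{The support of the image.} Herzig proves that $\Sat f$ vanishes at $\mu(\varpi)$ when $\langle\mu,\alpha\rangle > 1$ for
a simple root~$\alpha$. For this he factors $U$ over~$\OO$ and studies the filtration of the root group of~$\alpha$, with a
separate argument when $2\alpha$ is a root \cite[Lemma~2.7]{Her}. But any constant independent of~$f$ serves as well as~$1$,
and such a constant is supplied by one matrix entry of one element of~$U(\OO)$ (Lemma~\ref{lm:entry}).

\emph{The groups $K \cap t^{-1}Kt$.} Their reductions are determined in \cite[Prop.~3.8]{Her} by working in the building. We
only need to know that they are block triangular, because a dimension count spares us from classifying the operators on a
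double coset.

\emph{Invariants of unipotent radicals.} Their irreducibility under the Levi subgroup is obtained in \cite[Lemma~2.5]{Her} from
Steinberg's restriction theorem, Smith's theorem and $z$-extensions. We do not need this irreducibility. We use only that
$V^{U(k)}$ is a line generating~$V$ under~$\oU(k)$, and we prove that.

What we take for granted is the structure theory of reductive groups over a field, the integral models above together with a
faithful representation, and the Iwasawa and Cartan decompositions.

\subsection{Previous work}

Several ideas below come from~\cite{Her}: the use of projections to define the operators~$T_\lambda$ (following
Barthel--Livn\'e \cite{BL} for~$\GL_2$), the use of the first congruence subgroup to make sums vanish, and the use of
multiplicativity to sharpen a bound on the support. It is also remarked there that the reduction of $K \cap t^{-1}Kt$ is
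evident for~$\GL_n$, a case treated separately in the notes \cite[\S 12]{Notes}. That $\Sat$ is multiplicative is Satake's
computation~\cite{Sat}, and minors are the classical invariants in the theory of elementary divisors. Lemma~\ref{lm:line} is due
to Curtis and Richen \cite{Cur, Ric}, and the decomposition~\eqref{eq:sum} is known from the work of Smith and Cabanes
\cite{Smi, Cab}.

Henniart--Vign\'eras \cite{HV} extended the theorem to special parahoric subgroups of arbitrary reductive groups, within
Bruhat--Tits theory; we do not treat that generalisation. Inverses of~$\Sat$ were constructed from the pro-$p$ Iwahori Hecke
algebra by Ollivier \cite{Oll}, for split groups, and by Abe--Herzig--Vign\'eras \cite{AHV}. For trivial~$V$ there are geometric
proofs by Cass--P\'epin \cite{CP} and Cass--Xu \cite{CX}, which use \'etale sheaves on affine Schubert varieties.

\subsection{Organisation of the paper}

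Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main}. The lemma of Curtis and Richen is proved, for
completeness, in Section~\ref{sec:finite}.

\section{Proofs}\label{sec:proofs}

\subsection{Matrix coordinates}

Write $t_\mu = \mu(\varpi)$ for $\mu \in X$. The torus $T$ splits over the integers~$\OO'$ of a finite unramified
extension~$F'$, so evaluation at~$\varpi$ gives a Galois-equivariant decomposition $T(F') = X_*(T) \times T(\OO')$. Taking
invariants,
\begin{equation}\label{eq:torus}
  T(F) = \{t_\mu : \mu \in X\} \times T(\OO), \qquad T^- = \{t_\mu : \mu \in X_-\} \times T(\OO).
\end{equation}
The Iwasawa and Cartan decompositions \cite[3.3.2, 3.3.3]{Tits} then read
\begin{equation}\label{eq:decomp}
  G(F) = \bigcup_{\mu \in X} t_\mu U(F)K = \coprod_{\lambda \in X_-} Kt_\lambda K.
\end{equation}
By smoothness, $U(\OO) \to U(k)$ and $\oU(\OO) \to \oU(k)$ are onto.

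A flat affine group scheme of finite type over~$\OO$ is a closed subgroup scheme of a general linear group
\cite[1.4.5]{BT2}. Composing with $g \mapsto \diag(g, \det g^{-1})$, we fix a closed embedding $G \subset \SL_d$ over~$\OO$.
Then $K$ and $U(\OO)$ are the groups of integral matrices in $G(F)$ and~$U(F)$. As $S$ is a split torus, we may choose the basis
of~$\OO^d$ so that $S$ acts diagonally, through characters $\chi_1,\dots,\chi_d$. Conjugation by~$S$ scales the $(i,j)$ entry
of a matrix by $\chi_i - \chi_j$. For $u$ in $U(F)$ or~$U(k)$ we have
\begin{equation}\label{eq:weights}
  u_{ij} \ne \delta_{ij} \implies \text{$\chi_i - \chi_j$ is a non-empty sum of positive roots.}
\end{equation}
Indeed, this property is preserved by products, and over an algebraic closure $U$ is generated by the absolute root subgroups
$c \mapsto x_\beta(c)$. Here $\beta|_S$ is a positive root, and the coefficient of~$c^m$ in the matrix $x_\beta(c)$ has weight
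$m\beta|_S$. The same statement holds for $\oU$ and negative roots.

Given $\lambda \in X_-$, put $a_i = \langle\lambda,\chi_i\rangle$. Sort the basis by increasing~$a_i$, and break ties by
increasing $\langle\eta,\chi_i\rangle$, where $\eta \in X$ is negative on all positive roots. If $\chi_i - \chi_j$ is a non-empty
sum of positive roots, then $a_i \le a_j$ and $\langle\eta,\chi_i\rangle < \langle\eta,\chi_j\rangle$, so $i < j$. Hence in this
ordering, which we call \emph{adapted to~$\lambda$}, the group $U$ is upper unitriangular, $\oU$ is lower unitriangular, and
\begin{equation}\label{eq:adapted}
  t_\lambda = \diag(\varpi^{a_1},\dots,\varpi^{a_d}), \qquad a_1 \le \dots \le a_d, \qquad \textstyle\sum_i a_i = 0.
\end{equation}

For $g \in G(F)$ let $h_r(g)$ be the largest absolute value of an $r \times r$ minor of~$g$, and define the \emph{height}
\[ h(g) = h_1(g)h_2(g)\cdots h_d(g). \]
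As $h_r(g)$ is the sup-norm of the matrix $\bigwedge^r g$, the height is constant on double cosets of~$K$ and is independent of
the ordering of the basis.

\begin{lm}\label{lm:height}\leavevmode
  \begin{enumerate}
  \item[(i)] If $\lambda \in X_-$ and $u \in U(F)$, then $h(t_\lambda u) \ge h(t_\lambda)$, and the inequality is strict unless
    $u \in U(\OO)$.
  \item[(ii)] For every real~$C$, the set $X_C = \{\lambda \in X_- : h(t_\lambda) \le C\}$ is finite.
  \end{enumerate}
\end{lm}

\begin{proof}
  Use an ordering adapted to~$\lambda$, so that $h_r(t_\lambda) = |\varpi|^{a_1+\dots+a_r}$.

  (i) Let $j \ge r$. The submatrix of $t_\lambda u$ with rows $1,\dots,r$ and columns $1,\dots,r-1,j$ is upper triangular, with
  determinant $\varpi^{a_1+\dots+a_r}u_{rj}$. Therefore
  \[ h_r(t_\lambda u) \ge h_r(t_\lambda) \cdot \max_{j \ge r} |u_{rj}|. \]
  The maximum is at least $|u_{rr}| = 1$, and it exceeds~$1$ if row~$r$ of~$u$ is not integral. Now multiply over~$r$.

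  (ii) By \eqref{eq:adapted} each $a_1+\dots+a_r$ is at most~$0$, so $h(t_\lambda) \ge |\varpi|^{a_1}$. A bound on the height
  thus bounds all the~$a_i$ from below, and then from above as their sum is zero. This leaves finitely many
  matrices~$t_\lambda$.
\end{proof}

\begin{lm}\label{lm:entry}
  Let $\alpha$ be a simple root. There are an integer~$c$ and an element $\gamma \in U(\OO)$, congruent to~$1$ modulo~$\varpi$,
  such that left multiplication by~$\gamma$ has no fixed point on $t_\mu U(F)/U(\OO)$ whenever $\mu \in X$ and
  $\langle\mu,\alpha\rangle > c$.
\end{lm}

\begin{proof}
  Take a non-zero matrix $Y \in \Lie U_F$ of weight~$\alpha$, so small that $\gamma = \exp Y \in U(F)$ is congruent to~$1$
  modulo~$\varpi$. Choose $i, j$ with $Y_{ij} \ne 0$ and put $c = \ord Y_{ij}$. Then $\chi_i - \chi_j = \alpha$, and
  $\gamma_{ij} = Y_{ij}$ because $Y^m$ has weight~$m\alpha$.

  A simple root is not a sum of two or more positive roots. So \eqref{eq:weights} gives $u_{il}u'_{lj} = 0$ for $u, u' \in U(F)$
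  and $l \ne i, j$. In other words $u \mapsto u_{ij}$ is a homomorphism $U(F) \to F$, and in particular a class function. For
  $x \in t_\mu U(F)$ it follows that
  \[ (x^{-1}\gamma x)_{ij} = (t_\mu^{-1}\gamma t_\mu)_{ij} = \varpi^{-\langle\mu,\alpha\rangle}Y_{ij}. \]
  If $\langle\mu,\alpha\rangle > c$ this is not integral, so $x^{-1}\gamma x \notin U(\OO)$.
\end{proof}

\subsection{Hecke operators}

The next lemma is proved in Section~\ref{sec:finite}.

\begin{lm}[Curtis, Richen]\label{lm:line}
  For every irreducible $\kb$-representation $V$ of~$G(k)$, the space $V^{U(k)}$ is a line, and its translates under $\oU(k)$
  span~$V$. The same holds with $U$ and~$\oU$ exchanged.
\end{lm}

For the rest of this section, $v$ is a basis vector of~$V^{U(k)}$.

\begin{lm}\label{lm:exist}
  For each $\lambda \in X_-$ there is a non-zero $T_\lambda \in \HH_G(V)$ supported on $Kt_\lambda K$.
\end{lm}

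\begin{proof}
  Use an ordering adapted to~$\lambda$, and group the indices into blocks according to the value of~$a_i$. Let $M$, $N$, $\oN$
  be the subgroups of~$G(k)$ consisting of its block diagonal, block upper unitriangular and block lower unitriangular
  matrices. Then $M$ normalises $N$ and~$\oN$. If $g \in G(k)$ is block triangular, its block diagonal part is the limit of
  $\lambda(z)g\lambda(z)^{-1}$ at $z = 0$ or $z = \infty$. It lies in~$M$, because $G_k$ is closed in the space of matrices. In
  particular $U(k) \subset NM$ and $\oU(k) \subset \oN M$. The upper unitriangular matrices in~$G(k)$ form a $p$-group containing
  the Sylow $p$-subgroup~$U(k)$, hence equal to it. So $N \subset U(k)$, and likewise $\oN \subset \oU(k)$.

  Write $V(\oN)$ for the span of the vectors $\bar ny - y$ with $\bar n \in \oN$ and $y \in V$. We claim that
  \begin{equation}\label{eq:sum}
    V = V^N \oplus V(\oN).
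  \end{equation}
  By Lemma~\ref{lm:line}, $V$ is spanned by the vectors $\bar nmv$ with $\bar n \in \oN$ and $m \in M$. Modulo $V(\oN)$ such a
  vector equals $mv$, which lies in~$V^N$. Thus $V = V^N + V(\oN)$. Symmetrically, the dual representation satisfies
  $V^* = (V^*)^{\oN} + V^*(N)$, and passing to annihilators gives $V(\oN) \cap V^N = 0$. This proves the claim.

  Let $\pi \in \End_\kb V$ be the projection onto the first summand. It is non-zero as $\pi v = v$. It commutes with~$M$, which
  preserves both summands, and $n\pi = \pi = \pi\bar n$ for $n \in N$, $\bar n \in \oN$. We set
  $T_\lambda(k_1t_\lambda k_2) = k_1\pi k_2$ and extend by zero. This is well defined provided that $k_1\pi = \pi k_2$ whenever
  $k_1, k_2 \in K$ satisfy $k_1t_\lambda = t_\lambda k_2$. That equation says
  \[ (k_1)_{ij} = \varpi^{a_i - a_j}(k_2)_{ij}. \]
  So modulo~$\varpi$ the matrix $k_1$ is block upper triangular, $k_2$ is block lower triangular, and their diagonal blocks agree.
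  Their reductions are therefore $mn$ and $\bar nm$ for some $m \in M$, $n \in N$, $\bar n \in \oN$, whence
  $k_1\pi = m\pi = \pi m = \pi k_2$.
\end{proof}

\subsection{The Satake isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:torus}, the map $\varphi \mapsto \sum_\mu \varphi(t_\mu)e^\mu$ identifies $\HH_T(V^{U(k)})$ with the group algebra
  $\kb[X]$, and $\HH_T^-(V^{U(k)})$ with $\kb[X_-]$. Let $Q$ be the group $\coprod_\mu t_\mu U(F)$ and let $\nu : Q \to X$ be the
  homomorphism $t_\mu u \mapsto \mu$. By \eqref{eq:weights}, $t_\mu u$ has the same diagonal as~$t_\mu$, which is integral only
  for $\mu = 0$. So $Q \cap K = U(\OO)$, and $G(F)/K = Q/U(\OO)$ by~\eqref{eq:decomp}.

  \emph{Step 0: $\Sat$ is well defined.} A function $f \in \HH_G(V)$ is non-zero on only finitely many cosets in $Q/U(\OO)$. Left
  multiplication by $U(\OO)$ permutes $t_\mu U(F)/U(\OO)$, so the sum of $f(x)v$ over this set lies in~$V^{U(k)}$. Also
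  $\Sat f(t_0t) = t_0\,\Sat f(t)$ for $t_0 \in T(\OO)$, which gives equivariance on both sides as $T$ is commutative and
  $V^{U(k)}$ is a line. Thus $\Sat f \in \kb[X]$, and in $\kb[X] \otimes V$ we have
  \[ \Sat f \otimes v = \sum_{x \in Q/U(\OO)} e^{\nu(x)} \otimes f(x)v. \]

  \emph{Step 1: $\Sat$ is an algebra homomorphism.} It is linear and preserves the unit. Let $x$, $y$, $z$ run through
  representatives of $Q/U(\OO)$. Substituting $z = xy$,
  \begin{align*}
    \Sat(f_1 * f_2) \otimes v &= \sum_x \sum_z e^{\nu(z)} \otimes f_1(x)f_2(x^{-1}z)v \\
    &= \sum_x \big(e^{\nu(x)} \otimes f_1(x)\big) \sum_y e^{\nu(y)} \otimes f_2(y)v
     = (\Sat f_1)(\Sat f_2) \otimes v.
  \end{align*}

  \emph{Step 2: the image lies in $\kb[X_-]$.} Let $\alpha$ be a simple root and take $c$ and~$\gamma$ from
  Lemma~\ref{lm:entry}. As $\gamma$ acts trivially on~$V$, the function $x \mapsto f(x)v$ on $t_\mu U(F)/U(\OO)$ is constant on
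  $\gamma$-orbits. The size of each orbit is a power of~$p$, since stabilisers are open and $\gamma^{p^m} \to 1$. If
  $\langle\mu,\alpha\rangle > c$ then no orbit has size one, and so $\Sat f(t_\mu) = 0$.

  Grade $\kb[X]$ by giving $e^\mu$ the degree $\langle\mu,\alpha\rangle$, and let $\deg$ denote the top degree of a non-zero
  element. We have shown that $\deg \le c$ on the image of~$\Sat$, which is a subring of the integral domain~$\kb[X]$. Hence if
  $\Sat f \ne 0$, then
  \[ m \deg \Sat f = \deg\big((\Sat f)^m\big) \le c \qquad \text{for all $m \ge 1$,} \]
  and therefore $\deg \Sat f \le 0$. As this holds for every simple root, $\Sat f \in \kb[X_-]$.

  \emph{Step 3: $\Sat$ is injective.} Let $f \ne 0$. Among the finitely many double cosets in its support choose one of greatest
  height, and write it as $KtK$ with $t = t_\lambda$, $\lambda \in X_-$. By Lemma~\ref{lm:height}(i), $f(tu) = 0$ for
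  $u \in U(F) \smallsetminus U(\OO)$, so $\Sat f(t)v = f(t)v$. Suppose this vector were zero. For $\bar u \in \oU(\OO)$ the matrix
  $t\bar ut^{-1}$ is integral, by \eqref{eq:adapted} and because $\bar u$ is lower triangular. So
  \[ f(t)\bar uv = f(t\bar u)v = (t\bar ut^{-1})f(t)v = 0. \]
  The vectors $\bar uv$ span~$V$ by Lemma~\ref{lm:line}, which contradicts $f(t) \ne 0$.

  \emph{Step 4: the image is all of $\kb[X_-]$.} Fix $C$ and let $\lambda \in X_C$. If $e^\mu$ occurs in $\Sat T_\lambda$, then
  $\mu \in X_-$ by Step~2, and $t_\mu u \in Kt_\lambda K$ for some $u \in U(F)$. Lemma~\ref{lm:height}(i) gives
  $h(t_\mu) \le h(t_\mu u) = h(t_\lambda) \le C$. Thus $\Sat$ maps the span of $\{T_\lambda : \lambda \in X_C\}$ into the span of
  $\{e^\mu : \mu \in X_C\}$. The $T_\lambda$ are non-zero with disjoint supports, so both spaces have dimension~$|X_C|$, which is
  finite by Lemma~\ref{lm:height}(ii). By Step~3 the map between them is bijective. Every element of~$X_-$ lies in some~$X_C$,
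  and the theorem follows.
\end{proof}

\section{Finite group arguments}\label{sec:finite}

We prove Lemma~\ref{lm:line} by the classical method of \cite{Cur, Ric, CL}. In this section $T$, $U$, $\oU$ stand for the groups
of $k$-points. Let $\NN = N_G(S)(k)$, with the length function~$\ell$ pulled back from the Weyl group $\NN/T$. For each simple
root choose a representative $s \in \NN$ of its reflection. Let $U_s \subset U$ be its root group, a non-trivial $p$-group
normalised by~$T$, and put $\oU_s = sU_ss^{-1} = s^{-1}U_ss$. We use the following parts of the Bruhat decomposition
\cite[\S 21]{Bor}.
\begin{enumerate}
\item[(a)] The elements $us$ with $u \in U_s$ form a system of representatives for $UsU/U$, and $us \in \oU_sTU$ if $u \ne 1$.
\item[(b)] If $n, n' \in \NN$ and $\ell(nn') = \ell(n) + \ell(n')$, then multiplying systems of representatives for $UnU/U$ and
  $Un'U/U$ gives one for $Unn'U/U$.
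\item[(c)] We have $\oU = \oU{}^s\,\oU_s$ for a subgroup $\oU{}^s$ normalised by~$s$. The group $G(k)$ is generated by $\oU$, $T$
  and the elements~$s$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lm:line}]
  For $n \in \NN$ define an endomorphism of~$V^U$ by $\theta_ny = \sum_{x \in UnU/U} xy$. Then $\theta_t = t$ for $t \in T$, and
  $\theta_n\theta_{n'} = \theta_{nn'}$ when lengths add, by~(b). Moreover $\theta_s^2 \in \kb[T]\theta_s$. To see this, write
  \[ \theta_s^2y = \sum_{u' \in U_s} \sum_{u \in U_s} u(su's)y. \]
  For $u' = 1$ the inner sum is $|U_s|s^2y = 0$, as $s^2 \in T$. For $u' \ne 1$ we have $su's \in U_s\,ts\,U$ for some $t \in T$
  by~(a), and the inner sum is $t\theta_sy$.

  As $U$ is a $p$-group and $T$ is abelian, $V^U$ contains a $T$-eigenvector $y \ne 0$. Choose $n$ of greatest length such that
  $v = \theta_ny$ is non-zero. Then $v$ is a $T$-eigenvector, since $t\theta_n = \theta_n\,(n^{-1}tn)$. If $\ell(sn) > \ell(n)$,
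  then $\theta_sv = \theta_{sn}y = 0$. Otherwise $\theta_n = \theta_s\theta_{s^{-1}n}$, and so
  $\theta_sv = \theta_s^2\theta_{s^{-1}n}y \in \kb[T]v$. In both cases $\theta_sv \in \kb v$.

  By~(a), $usv \in \kb[\oU_s]v$ for all $u \ne 1$ in~$U_s$. This then holds for $u = 1$ too, since the sum over all~$u$
  is~$\theta_sv$. As $s\oU_s = U_ss$, the space $\kb[\oU_s]v$ is stable under~$s$. By~(c), $\kb[\oU]v$ is stable under
  every~$s$, as well as under $T$ and~$\oU$, so it equals~$V$.

  In particular a $\oU$-invariant linear form on~$V$ is determined by its value at~$v$, so $\dim (V^*)^{\oU} \le 1$. Applying
  this to $V^*$ in place of~$V$ gives $\dim V^{\oU} \le 1$. The longest Weyl element exchanges $U$ and~$\oU$. Hence
  $V^U = \kb v$, and the last assertion of the lemma follows as well.
\end{proof}

\end{document}
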